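\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\os}{\overline{\sigma}}
\newcommand{\us}{\underline{\sigma}}

\begin{document}

\title{\textbf{Pathwise derivatives of $G$-martingales with finite variation
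and decompositions with singular drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-increasing $G$-martingale need not have absolutely continuous paths. We
show that it is nevertheless determined by its almost everywhere derivative,
even if the derivative is known only up to a drift: if $K,L$ are non-increasing
$G$-martingales starting from zero and $\dot K-\dot L\in M^1_G(0,T)$, then
$K=L$. More generally, $\dot K-\dot L$ may be the derivative of any process that
is predictable in the oscillatory sense of Song (2026). Hence the decomposition
of a generalized $G$-It\^o process stays unique when an arbitrary singular
process is added to the drift. This covers local times and running maxima, which
the known uniqueness theorems exclude. Those theorems concern the
one-dimensional non-degenerate case; ours hold in every dimension and for every
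$G$. As an application, we characterize $G$-submartingales and
$G$-supermartingales by the monotonicity of their drift.
\end{abstract}

\textbf{MSC-classification}: 60G44, 60G48, 60G65

\section{Introduction}

Peng's $G$-expectation $\E$ (see \cite{Peng}) is a sublinear expectation on
$\Omega_T=C_0([0,T];\mathbb{R}^d)$. It is the upper expectation over the laws
under which the canonical process $B$ is a martingale and $d\langle B\rangle/dt$
stays in a given compact convex set $\Gamma$ of non-negative matrices. In
dimension one, $\Gamma=[\us^2,\os^2]$. Since $\langle B\rangle$ is uncertain, a
continuous $G$-martingale can be monotone without being constant, the simplest
example being $\langle B\rangle_t-\os^2t$. Non-increasing $G$-martingales enter
the $G$-martingale decomposition of Soner, Touzi and Zhang (2011) \cite{STZ} and
Song (2011) \cite{Song11}, and they are a component of the solution of a
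$G$-BSDE \cite{HJPS}. One is thus led to processes
\begin{equation}\label{dec}
u_t=u_0+\int_0^t\zeta_s\,dB_s+C_t+K_t,
\end{equation}
where $C$ is a drift and $K$ is a non-increasing $G$-martingale. Both $C$ and
$K$ have finite variation, so classical semimartingale theory identifies only
their sum. The problem is to find a linear space of drifts, as large as
possible, for which (\ref{dec}) is unique.

The following results are known for $d=1$ and $0<\us<\os$.
\begin{description}
\item[(1)] Song (2012) \cite{Song12} separated $\int\eta\,ds$ from
$\int\gamma\,d\langle B\rangle$, for $\eta,\gamma\in M^1_G(0,T)$, by integrating
Rademacher functions against them.
\item[(2)] Song (2019) \cite[Theorems 3.6 and 3.10]{Song19} proved that no
non-zero non-increasing $G$-martingale equals $\int\eta\,ds$ with
$\eta\in M^1_G(0,T)$, and that (\ref{dec}) is unique for such drifts.
\item[(3)] Song (2026) \cite[Theorems 4.3 and 5.1]{Song26} extended the
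uniqueness to drifts in the kernel $\ker\mathcal{D}$ of an oscillatory
functional. This space is strictly larger than the one in (2). It is the
strongest earlier result we know of.
\end{description}
These spaces miss the drifts created by reflection and by Tanaka's formula:
neither the running maximum of $B$ nor its local time belongs to
$\ker\mathcal{D}$ (Proposition \ref{max}). Such drifts have singular paths, and
one might hope to remove them by a Lebesgue decomposition. This fails, because a
non-increasing $G$-martingale can itself be singular under a dense set of laws,
and its absolutely continuous part need not take values in $L^1_G$
(Remark \ref{cantor}).

In this paper we prove that the singular part of the drift needs no restriction
at all. Let $\cN$ be the space of finite variation processes annihilated by the
Rademacher functions in the limit; it contains $\ker\mathcal{D}$. Let $\cS$ be
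the space of processes with quasi-surely singular paths (see
Definition \ref{classes}). For every $d$ and every $\Gamma$, degenerate or not,
we show:
\begin{center}
A $G$-submartingale which belongs to $\cN+\cS$ is non-decreasing.
\end{center}
It follows that, for non-increasing $G$-martingales $K,L$ starting from zero,
\begin{equation}\label{intro}
\dot K-\dot L=\dot A\ \text{ for some }A\in\cN\quad\Longrightarrow\quad K=L,
\end{equation}
where the dot is the pathwise derivative, defined almost everywhere. So
(\ref{dec}) is unique for $C\in\cN+\cS$. These are Theorems \ref{main} and
\ref{unique}, and they contain the uniqueness statements in (2) and (3). To our
knowledge (\ref{intro}) is new even for $d=1$ and $A=0$. For $A=0$ we also obtain
an exact quantitative form (Corollary \ref{norm}), of which one instance is
\[
\E[|K_T|^p]=\E\Big[\Big(\int_0^T|\dot K_s|\,ds\Big)^p\Big],\qquad p\ge1.
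\]

We borrow the Rademacher tests from \cite{Song12}. From \cite{Song19,Song26} we
borrow the idea of switching to a nearly optimal volatility on a small set of
times and then using the weak continuity of $P\mapsto E_P[\xi]$. Two ingredients
are added. The first is a randomized switching rule which reacts to the speed of
the process. It produces, close to any given law, a law under which $K$ is
Lipschitz and does not move on a prescribed small set of times
(Theorem \ref{pert}). The second is a test function obtained by running a
gambler's ruin along widely separated Rademacher functions. Whatever a singular
process contributes at one step of the walk must be paid for by an increase of
its total variation (Lemma \ref{lsc}). Its total contribution is therefore of
the order of the step size, however many steps are taken. This way of adding up
defects of lower semicontinuity is reminiscent of Szlenk index arguments in
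Banach space theory.

Section 2 fixes the notation. Section 3 contains the main results and two
examples. In Section 4 we apply them to generalized $G$-It\^o processes and to
the $G$-Sobolev spaces of Peng and Song (2015) \cite{PS}.

\section{Definitions and notation for $G$-expectation}

Let $\Gamma$ be a non-empty compact convex set of non-negative symmetric
$d\times d$ matrices, and put
\[
G(\gamma)=\tfrac12\max_{a\in\Gamma}\tr(a\gamma),\qquad
\Sigma=\{a^{1/2}:a\in\Gamma\}.
\]
Let $\kappa$ be the diameter of $\Sigma$ in the Hilbert--Schmidt norm. We write
$L_{ip}(\Omega_t)$ for the bounded Lipschitz functions of finitely many values
of $B$ on $[0,t]$, and $L^1_G(\Omega_t)$ for its completion under
$\E[|\cdot|]$. The spaces $M^p_G(0,T)$ and $H^p_G(0,T)$ are the completions of
the adapted step processes with $L_{ip}$ coefficients under
$\E[\int_0^T|\eta_s|^pds]^{1/p}$ and $\E[(\int_0^T|\eta_s|^2ds)^{p/2}]^{1/p}$.
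We use the elementary properties of the conditional $G$-expectation $\E_t$ and
of the $G$-It\^o integral from \cite{Peng}. A process with
$X_t\in L^1_G(\Omega_t)$ is a $G$-submartingale if $\E_s[X_t]\ge X_s$ for
$s\le t$; $G$-supermartingales and $G$-martingales are defined with $\le$ and
$=$.

Fix a probability space, with probability $\mathbf{P}$ and expectation $E$,
carrying a $d$-dimensional Brownian motion $W$ and an independent i.i.d.\
sequence $(\theta_i)_{i\ge0}$, uniform on $(0,1)$. Let $(\cF^W_t)$ be the
augmented filtration of $W$. A \emph{control} is a $\Sigma$-valued process $h$
which is progressive for $\cF^W_t\vee\sigma(\theta_i,i\ge0)$. It is
\emph{Brownian} if it is progressive for $(\cF_t^W)$. Set
$X^h=\int_0^\cdot h_s\,dW_s$ and let $P_h$ be the law of $X^h$. Let $\cP$ be the
weak closure of $\{P_h: h\text{ Brownian}\}$.

\begin{theorem}[\cite{DHP}]\label{rep}
The set $\cP$ is weakly compact, and for $\xi\in L^1_G(\Omega_T)$,
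\[
\E[\xi]=\sup_{h\ \mathrm{Brownian}}E_{P_h}[\xi]=\sup_{P\in\cP}E_P[\xi].
\]
\end{theorem}

The set $\cP$ is convex. Indeed, one approximates a mixture of two laws $P_h$ by
using $W_\varepsilon$ to choose one of the controls and running it on
$W_{\varepsilon+\cdot}-W_\varepsilon$. By \cite[Proposition 3.5]{DNS}, the convex
hull of the laws of Brownian controls is dense in the (closed) set of all
martingale laws for which $\langle B\rangle$ has a $\Gamma$-valued density. So
$\cP$ is that set. In particular $P_h\in\cP$ for every control $h$.

We put $\E[\xi]=\sup_{P\in\cP}E_P[\xi]$ for all measurable $\xi\ge0$.
Quasi-surely (q.s.) means $P$-a.s.\ for every $P\in\cP$. For
$\xi\in L^1_G(\Omega_T)$,
\begin{equation}\label{cont}
P\mapsto E_P[\xi]\ \text{ is continuous on }\cP,
\end{equation}
since it is a uniform limit of continuous functions \cite[Lemma 3.5]{Song19}.
Let $\rho$ be the quadratic Wasserstein distance associated with the uniform
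norm on $\Omega_T$. As $\E[\sup_t|B_t|^4]<\infty$, it metrizes weak convergence
on $\cP$.

Following \cite{Song26}, let $\cV$ be the linear space of processes $V$ with
q.s.\ continuous paths of finite variation such that
\[
V_0=0,\qquad V_t\in L^1_G(\Omega_t)\ \text{ for all }t,\qquad
\E[\Var(V)]<\infty .
\]
Here $\Var(V)$ is the total variation on $[0,T]$. For $I=(s,t]$ we write
$V(I)=V_t-V_s$, and $\Var_I(V)$ for the variation on $I$. The negative variation
process of $V$ is $V\dn$, so $V$ is non-decreasing if and only if $V\dn_T=0$.
The almost everywhere derivative of a path is $\dot V$, and $|U|$ is the
Lebesgue measure of $U\subset[0,T]$.

Let $\pi_n$ be the partition of $(0,T]$ into $2^n$ half-open cells of equal
length. Their endpoints are the \emph{dyadic times}. A \emph{dyadic step
function} is a deterministic function which is constant on the cells of some
$\pi_n$. The Rademacher function $r_k$ equals $1$ on the first half and $-1$ on
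the second half of each cell of $\pi_k$. For a finite signed measure $\mu$ on
$(0,T]$,
\begin{equation}\label{jordan}
\sum_{I\in\pi_n}\mu(I)^\pm\ \uparrow\ \mu^\pm((0,T])\qquad(n\to\infty).
\end{equation}
Thus $(V_T\dn)^p$ is the increasing limit of
$n\wedge(\sum_{I\in\pi_n}V(I)^-)^p\in L^1_G(\Omega_T)$. By (\ref{cont}), for
$V\in\cV$ and $p\geq1$,
\begin{equation}\label{semi}
P\mapsto E_P[(V\dn_T)^p]\ \text{ is lower semicontinuous on }\cP .
\end{equation}

\begin{definition}\label{classes}
Let $\cK\subset\cV$ be the set of continuous non-increasing $G$-martingales
starting from zero. Define two linear subspaces of $\cV$ by
\begin{align*}
\cN&=\Big\{A\in\cV:\ \lim_{k\to\infty}\E\Big[\Big|\int_0^tr_k\,dA\Big|\Big]=0
\text{ for every dyadic }t\Big\},\\
\cS&=\big\{S\in\cV:\ \text{q.s., }\dot S_t=0\text{ for a.e. }t\big\}.
\end{align*}
\end{definition}

\begin{remark}\label{incl}\rm
If $\eta\in M^1_G(0,T)$, then $\int_0^\cdot\eta_s\,ds\in\cN$. This is clear for
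step processes and follows in general by approximation. By
\cite[Proposition 3.1]{Song26}, $\ker\mathcal{D}$ consists of the $A\in\cV$ such
that
\[
\lim_{m\to\infty}\E\Big[\Big|\int_0^t(1_{J_{m,\lambda}}-\lambda)\,dA\Big|\Big]=0,
\qquad J_{m,\lambda}=\bigcup_{j=0}^{m-1}\Big(\frac{jT}m,\frac{(j+\lambda)T}m\Big],
\]
for all $t\in[0,T]$ and $\lambda\in(0,1)$. Taking $\lambda=1/2$ and $m=2^k$
gives $\ker\mathcal{D}\subset\cN$.
\end{remark}

\section{Main results}

Unless stated otherwise, $d$ and $\Gamma$ are arbitrary. We work with
$G$-submartingales in $\cV$. This class contains $K-L$ for all $K,L\in\cK$,
because
\begin{equation}\label{diff}
\E_s[(K_t-K_s)-(L_t-L_s)]\ge\E_s[K_t-K_s]=0 .
\end{equation}
Elements of $L^1_G(\Omega_t)$ are represented by Borel functions of the path up
to time $t$. For a control $h$, the value $\xi(X^h)$ does not depend on the
representative, up to a null set, since $P_h\in\cP$.

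The first lemma is the usual selection step of dynamic programming. It plays the
role of \cite[Lemma 3.4]{Song19}.

\begin{lemma}\label{select}
Let $V$ be a $G$-submartingale, $s<t$ and $\varepsilon>0$. Let
$\cG=\cF^W_s\vee\sigma(\theta_j,j<i)$ for some $i\ge0$, and let $g$ be a control
whose restriction to $[0,s]$ is $\cG$-measurable. There is a control $g'$,
adapted to $(\cG\vee\cF^W_r)_{r}$ and equal to $g$ on $[0,s]$, such that
\[
y=E[(V_t-V_s)(X^{g'})\mid\cG]\quad\text{satisfies}\quad E[y^-]\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Choose $\xi\in L_{ip}(\Omega_T)$ with $\E[|V_t-V_s-\xi|]\le\varepsilon/3$. Write
$\xi=\varphi(Y,Z)$, where $\varphi$ is bounded and Lipschitz, $Y$ is a finite
vector of values of $B$ on $[0,s]$, and $Z$ is a finite vector of increments
$B_r-B_s$, $r>s$. Then $\E_s[\xi]=\psi(Y)$ with $\psi(x)=\E[\varphi(x,Z)]$. Since
$\E_s[V_t-V_s]\ge0$ and $\E_s$ is a contraction of $L^1_G$, we have
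$\E[\psi(Y)^-]\le\varepsilon/3$.

By Theorem \ref{rep} and the stationarity of increments, $\psi(x)$ is the
supremum of $E[\varphi(x,Z(X^f))]$ over controls $f$ which on $(s,T]$ are
adapted to $W_\cdot-W_s$. These functions of $x$ have a common Lipschitz
constant. So there are a countable Borel partition $(O_j)$ of the range space of
$Y$ and such controls $f^j$ with
\[
E[\varphi(x,Z(X^{f^j}))]\ge\psi(x)-\varepsilon/3,\qquad x\in O_j .
\]
On $(s,T]$ put $g'=\sum_j1_{O_j}(Y(X^g))f^j$. The increments of $W$ after $s$
are independent of $\cG$, so
$E[\xi(X^{g'})\mid\cG]\ge\psi(Y(X^g))-\varepsilon/3$. Adding the three errors
proves the claim.
\end{proof}

\begin{theorem}\label{pert}
Let $V\in\cV$ be a $G$-submartingale and $v=\E[V\dn_T]$. For every $P\in\cP$,
every Borel set $U\subset[0,T]$ and every $M>0$, there is $Q\in\cP$ such that
\begin{equation}\label{speed}
dV\dn_t\le M1_{U^c}(t)\,dt\qquad Q\text{-a.s.}
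\end{equation}
and
\begin{equation}\label{dist}
\rho(P,Q)^2\le4\kappa^2\Big(|U|+\frac vM\Big).
\end{equation}
\end{theorem}

\begin{proof}
Choose Brownian controls $h^n$ with $P_{h^n}\to P$. Choose sets $U_n$, each a
union of cells of $\pi_n$, with $|U_n\triangle U|\to0$.

\textbf{Step 1.} \emph{The switching rule.} Fix $n$ and write $h=h^n$. Let
$I_i=(t_i,t_{i+1}]$, $0\le i<2^n$, be the cells of $\pi_n$, and set
\[
m_i=M|I_i\setminus U_n|,\qquad \cG_i=\cF^W_{t_i}\vee\sigma(\theta_j,j<i).
\]
We define a control $g$ cell by cell. Suppose that $g$ is defined on $[0,t_i]$
and is $\cG_i$-measurable there. Let $g^0$ be its continuation by $h$. Let $g^1$
be the continuation given by Lemma \ref{select} for the interval $I_i$, with
$\varepsilon=4^{-n}$. Put
\[
x_i=E[V(I_i)(X^{g^0})\mid\cG_i],\qquad y_i=E[V(I_i)(X^{g^1})\mid\cG_i],
\qquad D_i=\{x_i<-m_i\}.
\]
Define a $\cG_i$-measurable variable $p_i$ with values in $[0,1]$ by
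\[
p_i=\frac{-m_i-x_i}{y_i^+-x_i}\ \text{ on }D_i,\qquad p_i=0\ \text{ on }D_i^c .
\]
On $I_i$ let $g=g^1$ if $\theta_i<p_i$, and $g=h$ otherwise. Then $g$ is
$\cG_{i+1}$-measurable on $[0,t_{i+1}]$, and the induction continues.

Up to time $t_{i+1}$, the path $X^g$ equals $X^{g^1}$ on $\{\theta_i<p_i\}$ and
$X^{g^0}$ on the complement. The variable $\theta_i$ is independent of
$\cG_i\vee\cF^W_T$. Therefore
\begin{equation}\label{z}
z_i:=E[V(I_i)(X^g)\mid\cG_i]=(1-p_i)x_i+p_iy_i=\max(x_i,-m_i)-p_iy_i^- .
\end{equation}
We record two consequences:
\begin{equation}\label{two}
E[(z_i+m_i)^-]\le4^{-n},\qquad\quad m_i1_{D_i}\le z_i^- .
\end{equation}

\textbf{Step 2.} \emph{The rule seldom intervenes.} By the second inequality in
(\ref{two}) and Jensen's inequality,
\[
\sum_im_i\mathbf{P}(D_i)\le\sum_iE[z_i^-]\le E_{P_g}\Big[\sum_iV(I_i)^-\Big]\le v .
\]
Outside $D_i$ we have $g=h$ on $I_i$. Also $m_i=M|I_i|$ unless
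$I_i\subset U_n$. Doob's inequality now gives
\begin{equation}\label{doob}
\rho(P_h,P_g)^2\le4E\int_0^T|g_t-h_t|^2dt
\le4\kappa^2\sum_i|I_i|\,\mathbf{P}(D_i)\le4\kappa^2\Big(|U_n|+\frac vM\Big).
\end{equation}

\textbf{Step 3.} \emph{Passage to the limit.} Let $Q_n$ be the law $P_g$ just
constructed, and let $Q\in\cP$ be the limit of a subsequence. Then (\ref{dist})
follows from (\ref{doob}). Take dyadic times $s<t$ and
$\phi\in L_{ip}(\Omega_s)$ with $0\le\phi\le1$. For large $n$, the first
inequality in (\ref{two}) gives
\[
E_{Q_n}\big[\phi\,\big(V_t-V_s+M|(s,t]\setminus U_n|\big)\big]
=\sum_{I_i\subset(s,t]}E[\phi(X^g)(z_i+m_i)]\ge-2^{-n}.
\]
Set $Y_t=V_t+M|(0,t]\setminus U|$. By (\ref{cont}), $E_Q[\phi(Y_t-Y_s)]\ge0$.
Hence $Y$ is a $Q$-submartingale along dyadic times. It is continuous with
integrable variation, so it is a $Q$-submartingale on $[0,T]$. The martingale in
its Doob--Meyer decomposition is predictable and of finite variation, hence
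constant. Thus $Y$ is non-decreasing $Q$-a.s., which is (\ref{speed}).
\end{proof}

The purpose of the randomization is the second inequality in (\ref{two}). The
rule slows the fall of $V$ to the speed $M$ and no further, so the time spent
intervening outside $U$ is charged to $V\dn$ under the \emph{new} law.

\begin{remark}\rm
Both terms in (\ref{dist}) have the right order. Let $d=1$, $\us<\os$,
$V_t=\langle B\rangle_{t\wedge\tau}-\os^2(t\wedge\tau)$, and let $P$ have
constant volatility $\us$. If $U=(0,\tau]$, then (\ref{speed}) forces the
volatility $\os$ on $U$. Comparing the $L^2$ norms of $B_\tau$ gives
$\rho(P,Q)^2\ge\kappa^2|U|$. If $U=\emptyset$ and $M=(\os^2-\us^2)/2$, it forces
a volatility of at least $(\os+\us)/2$ on $(0,\tau]$, and
$\rho(P,Q)^2\ge\kappa^2\tau/4=\kappa^2v/(8M)$.
\end{remark}

Taking $U=\emptyset$, we see that each $K\in\cK$ has Lipschitz paths under a
dense set of laws. This leads to the following identities.

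\begin{corollary}\label{norm}
If $V\in\cV$ is a $G$-submartingale and $p\ge1$, then, in $[0,\infty]$,
\begin{equation}\label{iso}
\E[(V\dn_T)^p]=\E\Big[\Big(\int_0^T(\dot V_t)^-dt\Big)^p\Big].
\end{equation}
In particular, for $K,L\in\cK$,
\[
\E[|K_T|^p]=\E\Big[\Big(\int_0^T|\dot K_t|dt\Big)^p\Big],\qquad
\E[\Var(K-L)]\le2\,\E\Big[\int_0^T|\dot K_t-\dot L_t|dt\Big].
\]
\end{corollary}

\begin{proof}
We always have $\int_0^T(\dot V_t)^-dt\le V\dn_T$, with equality when $V\dn$ is
absolutely continuous. By Theorem \ref{pert} this is the case a.s.\ under a
dense set of laws. By (\ref{semi}), the supremum of $E_P[(V\dn_T)^p]$ over a
dense set equals its supremum over $\cP$. This proves (\ref{iso}). Apply it to
$K$, and, by (\ref{diff}), to $K-L$ and $L-K$.
\end{proof}

Theorem \ref{pert} also gives a criterion which involves only individual paths.

\begin{corollary}\label{riemann}
Let $V\in\cV$ be a $G$-submartingale. Suppose that, q.s., $\dot V$ agrees a.e.\
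with a function which is continuous at almost every point. Then $V$ is
non-decreasing. In particular, if $K,L\in\cK$ and $K-L$ has q.s.\ $C^1$ paths,
then $K=L$.
\end{corollary}

\begin{proof}
Let $U$ be open and dense, and let $Q$ satisfy (\ref{speed}). For $Q$-almost
every path, $dV\dn=f^-dt$, where $f$ is the function in the hypothesis, and
$f\ge0$ a.e.\ on $U$. Every interval meets $U$ in a set of positive measure, so
$f\ge0$ at each point of continuity. Hence $V\dn_T=0$ $Q$-a.s. Such laws $Q$ are
dense, because $|U|$ and $1/M$ can be arbitrarily small. Now use (\ref{semi}).
For the last assertion apply this to $K-L$ and $L-K$.
\end{proof}

We turn to drifts in $\cN+\cS$. Fix $V=A+S$ with $A\in\cN$ and $S\in\cS$. For
$M>0$ set
\[
\cQ_M=\{Q\in\cP:\ dV\dn_t\le M\,dt\ \ Q\text{-a.s.}\}.
\]
This set is described by the equations $E_Q[(V(I)+M|I|)^-]=0$, where $I$ runs
over the dyadic cells. So it is closed, by (\ref{cont}). For $\delta>0$ and a
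dyadic step function $w\ge0$, define
\[
\Phi_\delta(Q,w)=E_Q\Big[\int_0^Tw\,dV\dn+\delta\Var(S)\Big].
\]
The next lemma says that the second term makes $\Phi_\delta$ lower semicontinuous
under oscillations of $w$ of amplitude at most $\delta$.

\begin{lemma}\label{lsc}
Let $w,c$ be dyadic step functions with $|c|\le w\le1$ and $|c|\le\delta$. If
$Q_j\to Q$ in $\cQ_M$ and $k_j\to\infty$, then
\[
\Phi_\delta(Q,w)\le\liminf_{j\to\infty}\Phi_\delta(Q_j,w+c\,r_{k_j}).
\]
\end{lemma}

\begin{proof}
Let $n$ be so large that $w$ and $c$ take constant values $w_I$ and $c_I$ on
each $I\in\pi_n$. We claim that, on every path with $dV\dn\le M\,dt$, for all
$I\in\pi_n$ and all $k$,
\begin{equation}\label{cell}
\begin{split}
&w_IV(I)^-+\big(\delta|S(I)|-M|I|\big)^+\\
&\qquad\le\int_I(w+cr_k)\,dV\dn+\delta\Var_I(S)+\delta\Big|\int_Ir_k\,dA\Big| .
\end{split}
\end{equation}
The three terms on the right are non-negative, because $w+cr_k\ge0$. If
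$\delta|S(I)|>M|I|$, we use $w_IV(I)^-\le M|I|$; the left side is then at most
$\delta|S(I)|\le\delta\Var_I(S)$. If $\delta|S(I)|\le M|I|$, the left side is
$w_IV(I)^-$, and (\ref{cell}) follows from the identity
\[
-w_IV(I)=-\int_I(w+cr_k)\,dV+c_I\int_Ir_k\,dS+c_I\int_Ir_k\,dA .
\]

Let $\Xi_n$ be the sum over $I\in\pi_n$ of the left side of (\ref{cell}). It is
a Lipschitz function of finitely many values of $V$ and $S$, so
$\Xi_n\in L^1_G(\Omega_T)$. By (\ref{cell}),
\[
E_{Q_j}[\Xi_n]\le\Phi_\delta(Q_j,w+cr_{k_j})
+\delta\sum_{I\in\pi_n}\E\Big[\Big|\int_Ir_{k_j}\,dA\Big|\Big].
\]
Let $j\to\infty$ with $n$ fixed. From (\ref{cont}) and $A\in\cN$ we get
\begin{equation}\label{xi}
E_Q[\Xi_n]\le\liminf_{j\to\infty}\Phi_\delta(Q_j,w+cr_{k_j}).
\end{equation}

Now let $n\to\infty$. By (\ref{jordan}) for $\mu=w\,dV$, the sum
$\sum_Iw_IV(I)^-$ increases to $\int_0^Tw\,dV\dn$. Next,
\[
\big(\delta|S(I)|-M|I|\big)^+=\mu_1(I)^++\mu_2(I)^+,
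\]
where $\mu_1=\delta\,dS-M\,dt$ and $\mu_2=-\delta\,dS-M\,dt$. Since $dS$ is
singular, $\mu_1^++\mu_2^+=\delta|dS|$. So by (\ref{jordan}) the sum of these
terms increases to $\delta\Var(S)$. Monotone convergence gives
$E_Q[\Xi_n]\uparrow\Phi_\delta(Q,w)$, and (\ref{xi}) completes the proof.
\end{proof}

\begin{theorem}\label{main}
Let $V\in\cN+\cS$. If $V$ is a $G$-submartingale, then $V$ is q.s.\
non-decreasing.
\end{theorem}

\begin{proof}
Write $V=A+S$ as above and put $v=\E[V\dn_T]$. Fix $P\in\cP$, $M>0$ and
$\lambda\in\{\frac12,\frac13,\dots\}$. The set
\[
\mathcal{B}=\Big\{Q\in\cQ_M:\ \rho(P,Q)^2\le4\kappa^2\Big(2\lambda T+\frac vM\Big)\Big\}
\]
is compact, and it is non-empty by Theorem \ref{pert}. We shall prove that
\begin{equation}\label{goal}
\inf_{Q\in\mathcal{B}}E_Q[V\dn_T]=0 .
\end{equation}
Let $\delta>0$ be such that $\lambda/\delta$ is an integer, and put
$F(w)=\inf_{Q\in\mathcal{B}}\Phi_\delta(Q,w)$.

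\textbf{Step 1.} \emph{For $w,c$ as in Lemma \ref{lsc},}
\begin{equation}\label{F}
F(w)\le\liminf_{k\to\infty}F(w+c\,r_k).
\end{equation}
Choose $k_j\to\infty$ and $Q_j\in\mathcal{B}$ such that
$\Phi_\delta(Q_j,w+cr_{k_j})$ tends to the right side. Along a subsequence,
$Q_j$ converges to some $Q\in\mathcal{B}$. Lemma \ref{lsc} gives (\ref{F}).

\textbf{Step 2.} \emph{The test functions.} Consider the symmetric random walk
with steps $\pm\delta$, started at $\lambda$ and absorbed at $0$ and $1$. It is
eventually absorbed at $0$ with probability $1-\lambda$. Fix
$N=N(\lambda,\delta)\ge1$ such that it is at $0$ after $N$ steps with
probability at least $1-2\lambda$. Given $k_1<\dots<k_N$, define dyadic step
functions by
\[
w_0\equiv\lambda,\qquad w_l=w_{l-1}+c_l\,r_{k_l},\qquad
c_l=\delta1_{\{0<w_{l-1}<1\}},\qquad1\le l\le N .
\]
They take values in $\delta\mathbb{Z}\cap[0,1]$, so each pair $(w_{l-1},c_l)$
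satisfies the assumptions of Lemma \ref{lsc}. Under normalized Lebesgue measure
the $r_{k_l}$ are independent symmetric signs, and $(w_l)$ is the walk above.
Hence, for every choice of the $k_l$,
\begin{equation}\label{support}
|\{w_N>0\}|\le2\lambda T .
\end{equation}
The pair $(w_{l-1},c_l)$ depends only on $k_1,\dots,k_{l-1}$. By (\ref{F}) we can
therefore choose $k_1<\dots<k_N$, one after the other, so that
$F(w_{l-1})\le F(w_l)+\delta/N$ for each $l$. Then
\begin{equation}\label{chain}
F(w_0)\le F(w_N)+\delta .
\end{equation}

\textbf{Step 3.} \emph{Proof of (\ref{goal}).} Apply Theorem \ref{pert} with
$U=\{w_N>0\}$. By (\ref{support}), the resulting law $Q$ belongs to
$\mathcal{B}$. By (\ref{speed}), $\int_0^Tw_N\,dV\dn=0$ $Q$-a.s. Thus
$F(w_N)\le\delta\,\E[\Var(S)]$, and (\ref{chain}) yields
\[
\lambda\inf_{Q\in\mathcal{B}}E_Q[V\dn_T]\le F(w_0)\le\delta\big(1+\E[\Var(S)]\big).
\]
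The set $\mathcal{B}$ does not depend on $\delta$. Letting $\delta\to0$ gives
(\ref{goal}).

\textbf{Step 4.} Let $\lambda\to0$ and $M\to\infty$. By (\ref{goal}) there are
laws $Q_j\to P$ with $E_{Q_j}[V\dn_T]\to0$. By (\ref{semi}), $E_P[V\dn_T]=0$.
Since $P\in\cP$ was arbitrary, the theorem follows.
\end{proof}

\begin{theorem}\label{unique}
Let $K,L\in\cK$ and $A\in\cN$.
\begin{description}
\item[(i)] If, q.s., $\dot K_t-\dot L_t=\dot A_t$ for a.e.\ $t$, then $K=L$.
\item[(ii)] Let $\zeta\in H^1_G(0,T)$. Let $S$ be any process with $S_0=0$ whose
paths q.s.\ have finite variation and zero derivative a.e. If, q.s.,
\[
\int_0^t\zeta_s\,dB_s+A_t+S_t+K_t=L_t,\qquad t\in[0,T],
\]
then $\int_0^\cdot\zeta_s\,dB_s=0$, $A+S=0$ and $K=L$. If moreover
$A=\int_0^\cdot\eta_s\,ds$, then $\eta=0$ and $S=0$. If $\Gamma$ contains an
invertible matrix, then $\zeta=0$.
\end{description}
\end{theorem}

\begin{proof}
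(i) The process $K-L-A$ lies in $\cV$ and has zero derivative, so it lies in
$\cS$. Hence $K-L$ and $L-K$ belong to $\cN+\cS$. They are $G$-submartingales by
(\ref{diff}). By Theorem \ref{main} both are non-decreasing, so $K=L$.

(ii) Under each $P\in\cP$ the stochastic integral is a continuous local
martingale of finite variation, so it vanishes. Then $\dot L-\dot K=\dot A$, and
(i) gives $K=L$. Hence $A+S=0$. If $A$ is absolutely continuous, the uniqueness
of the Lebesgue decomposition gives $A=S=0$.

Finally, let $a_0\in\Gamma$ be invertible. For a control $h$, the controls
$h^\varepsilon=((1-\varepsilon)h^2+\varepsilon a_0)^{1/2}$ converge uniformly to
$h$ as $\varepsilon\downarrow0$. So the laws $P_{h^\varepsilon}$ are dense in
$\cP$. Under each of them, $\int\zeta\,dB=0$ forces
$(\int_0^T|\zeta_s|^2ds)^{1/2}=0$. This variable belongs to $L^1_G(\Omega_T)$,
so by (\ref{cont}) it vanishes q.s.
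\end{proof}

By Remark \ref{incl}, the case $d=1$, $0<\us<\os$, $S=0$ of (ii) contains
Theorems 3.6 and 3.10 of \cite{Song19} and Theorem 5.1 of \cite{Song26}. The
next proposition shows that the enlargement is strict already in their setting.

\begin{proposition}\label{max}
Let $d=1$ and $0<\us<\os$. Let $S$ be either the running maximum
$B^*_t=\max_{s\le t}B_s$ or the local time
$\ell_t=|B_t|-\int_0^t\operatorname{sgn}(B_s)\,dB_s$. Then $S\in\cS$, but
$S\notin\cN+\cK$. In particular $S\notin\ker\mathcal{D}+\cK$.
\end{proposition}

\begin{proof}
The variable $B^*_t$ is the $L^1_G$ limit of maxima over finite grids. By the
occupation times formula under each $P\in\cP$,
\[
\E\Big[\int_0^T1_{\{|B_t|\le\varepsilon\}}dt\Big]\le2\varepsilon\,\os\sqrt T/\us^2 .
\]
Approximating the sign by Lipschitz functions, we get
$\operatorname{sgn}(B)\in H^2_G(0,T)$, so $\ell_t\in L^1_G(\Omega_t)$. Both
processes are continuous and non-decreasing, hence they lie in $\cV$. The
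measures $dB^*$ and $d\ell$ are carried by the zero sets of $B^*-B$ and of $B$.
These sets are $d\langle B\rangle$-null by the occupation times formula, and
therefore Lebesgue-null since $\us>0$. So $S\in\cS$.

Put $a=(\os^2+\us^2)/2$ and $b=(\os^2-\us^2)/2$. Let $P_k\in\cP$ be the law with
deterministic variance rate $a+br_k$, and let $q_k(t)=\int_0^t(a+br_k)\,ds$. For
both choices of $S$ we have $E_{P_k}[S_t]=\sqrt{2q_k(t)/\pi}$. Consequently
\[
E_{P_k}\Big[\int_0^Tr_k\,dS\Big]=\int_0^T\frac{a\,r_k(t)+b}{\sqrt{2\pi q_k(t)}}\,dt
\ \longrightarrow\ b\sqrt{\frac{2T}{\pi a}}>0 .
\]
Here we used that $q_k^{-1/2}\to(at)^{-1/2}$ in $L^1(0,T)$, by the bound
$q_k(t)\ge\us^2t$, and that $r_k\to0$ weakly$^*$ in $L^\infty(0,T)$. Thus
$S\notin\cN$. If $S=A+K$ with $A\in\cN$ and $K\in\cK$, then $\dot K=-\dot A$.
Theorem \ref{unique}(i) gives $K=0$, so $S\in\cN$, a contradiction.
\end{proof}

\begin{remark}\label{cantor}\rm
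Elements of $\cK$ can have a singular part. Let $d=1$ and $\us<\os$. Let $f$ be a
continuous, strictly increasing, singular function on $[0,\infty)$ with
$f(0)=0$. Put
\[
Y_t=\os^2t-\langle B\rangle_t,\qquad K_t=-f(Y_t).
\]
The increment $Y_t-Y_s$ is independent of the past and maximally distributed on
$[0,(\os^2-\us^2)(t-s)]$ (see \cite{Peng}). So $\E_s[K_t]$ is the maximum of
$-f(Y_s+y)$ over $y$ in this interval, which is $K_s$. Thus $K\in\cK$.

Consider a law whose variance rate is at most $\os^2-\varepsilon$ for some
$\varepsilon>0$. Such laws are dense in $\cP$. Under each of them $Y$ is
bi-Lipschitz, so $K$ is strictly decreasing and $\dot K=0$ a.e. Hence in
Theorem \ref{unique}(i) it is not enough to assume the hypothesis under the laws
with volatility in a compact subset of $(\us,\os)$. Moreover,
$\int_0^T|\dot K_t|dt$ vanishes under a dense set of laws, but not q.s., by
Corollary \ref{norm}. By (\ref{cont}) it does not belong to $L^1_G(\Omega_T)$.
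\end{remark}

\section{Application: the drift of a generalized $G$-It\^o process}

The following definition extends the one in \cite{Song19}, where the drift is an
$M^1_G$ time integral.

\begin{definition}
A generalized $G$-It\^o process with singular drift is a process
\[
u_t=u_0+\int_0^t\zeta_s\,dB_s+C_t+K_t,
\]
where $u_0\in\mathbb{R}$, $\zeta\in H^1_G(0,T)$, $C\in\cN+\cS$ and $K\in\cK$. We
call $C$ the drift of $u$.
\end{definition}

\begin{theorem}\label{sign}
The process $u$ determines $\int\zeta\,dB$, $C$ and $K$. Moreover:
\begin{description}
\item[(i)] $u$ is a $G$-submartingale if and only if $C$ is non-decreasing;
\item[(ii)] $u$ is a $G$-supermartingale if and only if $C$ is non-increasing;
\item[(iii)] $u$ is a $G$-martingale if and only if $C=0$.
\end{description}
\end{theorem}

\begin{proof}
For uniqueness, apply Theorem \ref{unique}(ii) to the difference of two
decompositions. The stochastic integral is a symmetric $G$-martingale. So for
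$I=(s,t]$,
\[
\E_s[u_t]-u_s=\E_s[C(I)+K(I)].
\]
Since $K(I)\le0$ and $\E_s[K(I)]=0$, the ``if'' parts follow.

If $u$ is a $G$-submartingale, then $\E_s[C(I)]\ge\E_s[C(I)+K(I)]\ge0$. By
Theorem \ref{main}, $C$ is non-decreasing.

Let $u$ be a $G$-supermartingale. For $P\in\cP$ and
$0\le\phi\in L_{ip}(\Omega_s)$,
\[
E_P[\phi\,(C(I)+K(I))]\le\E\big[\phi\,\E_s[C(I)+K(I)]\big]\le0 .
\]
Thus $C+K$ is a continuous $P$-supermartingale of finite variation, so it is
non-increasing. Hence $-C(I)\ge K(I)$ q.s., and $\E_s[-C(I)]\ge0$. By
Theorem \ref{main}, $-C$ is non-decreasing. Finally, (iii) follows from (i) and
(ii).
\end{proof}

For a symmetric matrix-valued process $\gamma$ with entries in $M^1_G(0,T)$, the
process
\[
K_t(\gamma)=\frac12\int_0^t\tr(\gamma_s\,d\langle B\rangle_s)-\int_0^tG(\gamma_s)\,ds
\]
belongs to $\cK$ (see \cite{Peng}). Theorem \ref{sign}(iii) therefore gives the
following extension of \cite[Corollary 3.11]{Song19}.

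\begin{corollary}
For such $\gamma$ and $C\in\cN+\cS$, the process
$\frac12\int_0^\cdot\tr(\gamma_s\,d\langle B\rangle_s)-C$ is a $G$-martingale if
and only if $C=\int_0^\cdot G(\gamma_s)\,ds$.
\end{corollary}

We end with the operator $\mathcal{A}_Gu=\mathcal{D}_tu+G(\mathcal{D}^2_xu)$ of
\cite{PS}. It is first defined on smooth cylinder processes, for which It\^o's
formula reads
\begin{equation}\label{ito}
u_t=u_0+\int_0^t\mathcal{D}_xu_s\,dB_s+\int_0^t\mathcal{A}_Gu_s\,ds
+K_t(\mathcal{D}^2_xu).
\end{equation}
The construction of the $G$-Sobolev space $W^{\frac12,1;p}_{\mathcal{A}_G}(0,T)$
in \cite[Section 4]{Song19} rests on the closability of
$(\mathcal{A}_G,\mathcal{D}_x)$. With Theorem \ref{unique}, the argument given
there applies in every dimension and without uniform ellipticity.

\begin{corollary}
Suppose that $\Gamma$ contains an invertible matrix, and let $p\ge1$. Let $u^n$
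be smooth cylinder processes such that $\E[\sup_t|u^n_t-u_t|^p]\to0$,
$\mathcal{A}_Gu^n\to\eta$ in $M^p_G(0,T)$ and $\mathcal{D}_xu^n\to\zeta$ in
$H^p_G(0,T)$. Then $\eta$ and $\zeta$ depend only on $u$.
\end{corollary}

\begin{proof}
By (\ref{ito}) and the Burkholder--Davis--Gundy inequality, the processes
$K(\mathcal{D}^2_xu^n)$ converge in the norm $\E[\sup_t|\cdot|^p]^{1/p}$. The
limit $K$ belongs to $\cK$, and $u=u_0+\int\zeta\,dB+\int\eta\,ds+K$. Apply
Theorem \ref{unique}(ii).
\end{proof}

\begin{remark}\rm
By Theorem \ref{sign}, the formula $\mathcal{A}_Gu:=dC$ extends $\mathcal{A}_G$
unambiguously to a measure-valued operator. For example, let $d=1$ and $\us>0$.
Then $\mathcal{A}_G|B|=d\ell$. For the reflected process $R=B^*-B$ and a smooth
function $f$ with bounded derivatives, It\^o's formula shows that
$u_t=f(t,R_t)$ satisfies
\[
\mathcal{A}_Gu=\big(\partial_tf+G(\partial_x^2f)\big)(t,R_t)\,dt
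+\partial_xf(t,0)\,dB^*_t .
\]
The absolutely continuous part is the $G$-heat operator, and the singular part
is the Neumann boundary term.
\end{remark}

\renewcommand{\refname}{\large References}
\end{document}
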